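\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\de}{\Delta}
\newcommand{\deop}{\Delta^{\mathrm{op}}}
\newcommand{\al}{\alpha}
\newcommand{\alt}{\tilde{\alpha}}
\newcommand{\It}{\tilde{I}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
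\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{On Quasi-Split Locally Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct locally compact quantum groups which are $q$-deformations of the
$\Theta$-positive semigroups of $SU(n,n)$, $SO(n+2,n)$ and $E_{6(2)}$, for
$q=\exp(2\pi i/N)$ and every even $N\geq 6$. These are all the simple real
groups which are quasi-split, not split, and have a positive structure in the
sense of Guichard and Wienhard. The construction glues copies of the two
quantum groups with 2 generators, the positive $ax+b$ and the complex $az+b$
group, along a Dynkin diagram. For the Borel parts, we compute the Haar weights,
the modular element and the scaling constant. Finally, we describe the
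infinitesimal objects of our examples.
\end{abstract}

\section{Introduction}

In the theory of locally compact (l.c.) quantum groups of J.~Kustermans and
S.~Vaes \cite{KV1}, \cite{KV2}, the Haar weights are part of the axioms, so
that every new example has to be provided with them. S.~Vaes and L.~Vainerman
\cite{VV} produced many low-dimensional examples as extensions of Lie groups,
and they listed the examples which are not extensions. Among the latter are the
$q$-deformations of the real forms of $SL_2(\C)$ and of the $ax+b$ group. Each
of those had required its own analysis. Ever since, a central problem has been
to determine which real simple Lie groups of higher rank can be deformed on the
operator algebra level.

The answer is classical for compact groups \cite{LS} and for complex groups,
where one uses a quantum double \cite{PW}. Apart from these, for a long time
there was only the case of rank one, with the deformation of the normalizer of
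$SU(1,1)$ by E.~Koelink and J.~Kustermans \cite{KK}. Recently, K.~De Commer,
G.~Schrader, A.~Shapiro and C.~Voigt \cite{DSSV} proved that the
\emph{semigroup} of totally positive matrices in $SL_n(\R)$ deforms to a l.c.\
quantum \emph{group} when $|q|=1$. K.~De Commer, G.~Janssens and W.~Malfait
\cite{DJM} extended this to the split groups of classical type. All these
non-compact, non-complex groups are split. As far as we know, the literature
contains no l.c.\ quantum group of Drinfeld--Jimbo type for a simple real group
which is neither compact, nor complex, nor split.

In this paper we construct such quantum groups in every real rank $\geq 2$.
Lusztig's total positivity \cite{Lu} has been generalized to certain non-split
groups by O.~Guichard and A.~Wienhard \cite{GW}, under the name
$\Theta$-positivity. The deformations at $|q|=1$ that we consider are assembled
from a Borel subgroup defined over $\R$, so we need the group to be
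quasi-split. The groups in the classification of \cite{GW} which are
quasi-split and not split have the Lie algebras
\begin{equation}\label{list}
\mathfrak{su}(n,n)\ \ (n\geq 2)\;,\qquad \mathfrak{so}(n+2,n)\ \ (n\geq 3)\;,
\qquad \mathfrak{e}_{6(2)}\;.
\end{equation}
The first of them is the conformal Lie algebra
$\mathfrak{su}(2,2)\cong\mathfrak{so}(4,2)$. We treat all of them.

\begin{maintheorem}
Let $\lieg$ be one of the Lie algebras \eqref{list}, let $\lieb$ be its Borel
subalgebra and let $I$ label its restricted simple roots. Let $N\geq 6$ be even
and $q=\exp(2\pi i/N)$.
\begin{enumerate}
\item There is a l.c.\ quantum group $(M,\de)$, generated by normal operators
$K_i,E_i$ $(i\in I)$, which are positive for the long roots, such that
$\de(K_i)=K_i\ot K_i$ and $\de(E_i)$ is the closure of $E_i\ot 1+K_i\ot E_i$.
These operators and their adjoints satisfy the relations of $U_q(\lieb_\C)$
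with the quasi-split involution, in the form \eqref{rel1}, \eqref{rel2}.
\item There is a l.c.\ quantum group $(M_G,\de_G)$ which is a central quotient
of a generalized quantum double of $(M,\de)$ and its opposite Borel part. The
von Neumann algebra $M_G$ is generated by $\dim\lieg$ real coordinates, a
complex coordinate being counted twice.
\end{enumerate}
\end{maintheorem}

The first quantum group deforms the Borel part of the $\Theta$-positive
semigroup, and the second one deforms the whole semigroup. As in \cite{VV} and
\cite{DJM}, the word \emph{deforms} refers to the underlying Hopf
$^*$-algebras and Lie bialgebras. We do not prove an analytic statement about
the limit $N\to\infty$, and we do not treat the whole real group. When the
diagram has two adjacent short roots, the Cartan part of the $r$-matrix is not
the symmetric one, because a square root of a phase is not available.

Our general scheme follows \cite{DJM}. One associates a quantum torus with every
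word in $I$, using Feigin's homomorphism \cite{Ber}. Then one has to show that
the braid moves are implemented by isomorphisms, and that the simple root
operators generate the quantum torus. For positive operators, the braid moves go
back to \cite{KaV} and \cite{Ip2}. In our situation a short root space is a copy
of $\C$, and we attach to it Woronowicz's quantum $az+b$ group \cite{W2}, while a
long root carries the positive $ax+b$ group. So the sums $E_i$ are no longer form
sums, and the two kinds of quantum exponential function have to be made to
interact. Three arguments take care of this.
\begin{itemize}
\item A six-term identity between the two functions is obtained from the
pentagon identity by analytic continuation.
\item Generation is proved by a computation in minuscule representations, which
remains valid at roots of unity.
\item Invariance of the Haar weight is reduced, one letter at a time, to the
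case of 2 generators, so that no multiplicative unitary is needed.
\end{itemize}

The paper is arranged in the following way. Section~2 collects the facts that we
quote and proves the six-term identity. In Section~3 we introduce the quantum
tori and the braid moves. Section~4 contains the generation theorem. The
comultiplication and the Haar weights of the Borel part are constructed in
Section~5, and the semisimple quantum group in Section~6. In Section~7 we turn to
the infinitesimal objects.

\section{Preliminaries}

\subsubsection*{General notations}

We fix an even integer $N\geq 6$ and put $\hbar=2\pi/N$ and
$q^s=\exp(i\hbar s)$ for $s\in\R$. We use the two multiplicative groups
$$\Gamma_\R=\{t\in\R\mid t>0\}\;,\qquad \Gamma_\C=\{t\in\C\mid t^N>0\}\;.$$
The symbol $\ot$ denotes the von Neumann algebraic tensor product, $\io$ the
identity map and $\sigma$ the flip, and $\deop=\sigma\de$. The abbreviation
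n.s.f.\ stands for normal, semi-finite and faithful.

\subsubsection*{L.c.\ quantum groups}

A l.c.\ quantum group \cite{KV2} is a von Neumann algebra $M$ with a normal,
unital, coassociative $*$-homomorphism $\de:M\to M\ot M$ which admits a left
invariant n.s.f.\ weight $\varphi$ and a right invariant n.s.f.\ weight $\psi$.
Right invariance means that
$\psi((\io\ot\omega)\de(y))=\psi(y)$ for all normal states $\omega$ and all
$y\geq 0$ with $\psi(y)<\infty$. The equality then holds for all $y\geq 0$
(\cite{KV2}, Proposition~3.1). Both weights are unique up to a scalar. The
antipode $S=R\tau_{-i/2}$ satisfies
\begin{equation}\label{antipode}
S\bigl((\io\ot\varphi)(\de(y^*)(1\ot z))\bigr)
=(\io\ot\varphi)((1\ot y^*)\de(z))\qquad (y,z\in\mathcal N_\varphi)\;,
\end{equation}
and these elements span a core for $S$. The modular element $\delta$ and the
scaling constant $\nu$ are determined by
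$[D\psi:D\varphi]_t=\nu^{it^2/2}\delta^{it}$ and
$\sigma^\varphi_t(\delta)=\nu^t\delta$. We need two results of S.~Baaj and
S.~Vaes.

\begin{theorem}[\cite{BV}, Theorem~5.3, Section~8 and Proposition~A.5]\label{BV}
\leavevmode
\begin{enumerate}
\item Let $(M_1,\de_1)$ and $(M_2,\de_2)$ be l.c.\ quantum groups and let
$X\in M_1\ot M_2$ be a unitary with $(\de_1\ot\io)(X)=X_{13}X_{23}$ and
$(\io\ot\de_2)(X)=X_{12}X_{13}$. Then $M_1\ot M_2$ is a l.c.\ quantum group,
called the generalized quantum double, for the comultiplication
$$y\ot z\mapsto X_{32}^*\;\deop_1(y)_{13}\;\de_2(z)_{24}\;X_{32}\;.$$
\item A von Neumann subalgebra $P$ of a l.c.\ quantum group such that
$\de(P)\subset P\ot P$, $R(P)=P$ and $\tau_t(P)=P$ for all $t$, is a l.c.\
quantum group.
\end{enumerate}
\end{theorem}

\subsubsection*{Weyl systems}

A \emph{variable} is an injective normal operator $u=\ph(u)|u|$ with
$\ph(u)^N=1$. For $c\in\R$ and $e\in\Z$, we write $\{u,v\}=(c,e)$ if both phases
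commute with both absolute values and
$$|u|^{it}\,|v|\,|u|^{-it}=\exp(-c\hbar t)\,|v|\;,\qquad
\ph(u)\ph(v)=q^e\,\ph(v)\ph(u)\;.$$
In this case $\{u^*,v\}=(c,-e)$. We denote by $[uv]$ the operator with absolute
value $\exp(\log|u|+\log|v|)$ and phase $q^{-e/2}\ph(u)\ph(v)$. It is again a
variable, because $N$ is even. Given variables $u_1,\dots,u_m$ with pairwise
brackets, we form in the same way the \emph{monomials}
$$\Bigl[\prod_k |u_k|^{s_k}\ph(u_k)^{n_k}\Bigr]\qquad (s_k\in\R,\ n_k\in\Z)\;.$$
The bracket is extended bilinearly, and the product $[\,\cdot\,\cdot\,]$ of
monomials is given by adding exponents. In particular it is commutative and
associative.

A \emph{Weyl system} consists of $m$ generators, of which $m'$ are declared
\emph{complex} and the others \emph{real}, and of an antisymmetric table of
brackets, with $e=0$ whenever a real generator is involved. Its von Neumann
algebra is the twisted group von Neumann algebra of
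$\Lambda=\R^m\times(\Z/N\Z)^{m'}$ in which the generators are represented by
variables with these brackets, the real ones being positive. It has a canonical
n.s.f.\ trace $\Tr$. The dual action of $\hat\Lambda$ multiplies each generator
by an element of $\Gamma_\R$ or $\Gamma_\C$. We use the following standard facts.
\begin{itemize}
\item[(W1)] Suppose that some monomials have the brackets of a second Weyl
system, and that their exponents embed its group $\Lambda'$ as a closed subgroup
of $\Lambda$. Then they define a normal embedding of the second algebra in the
first one. Its image is the fixed point algebra of the annihilator of $\Lambda'$.
Integration over this annihilator is an operator valued weight which matches the
traces up to a scalar. If $\Lambda'=\Lambda$, we get an isomorphism.
\item[(W2)] The space $\cD$ of entire vectors for the Heisenberg group generated
by the $|u_k|^{it}$ is invariant under every monomial and is a core for it. If
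$\{u,v\}=(c,e)$, then $uv=q^{(c+e)/2}[uv]$ on $\cD$.
\end{itemize}

\subsubsection*{Quantum exponential functions}

For $z>0$, put
$$\Phi(z)=\exp\Bigl(\frac1{2\pi i}\int_0^\infty
\log(1+t^{-N/2})\;\frac{dt}{t+z^{-1}}\Bigr)\;.$$
This is Faddeev's quantum dilogarithm \cite{FK}, in the form used in \cite{W1}. It
has modulus $1$. As a function of $s=\log z$, it extends to a holomorphic function
without zeros on the strip $|\operatorname{Im}s|<\pi+\hbar$. It tends to $1$ when
$\operatorname{Re}s\to-\infty$, uniformly on closed substrips, and for a
constant $C$ it satisfies
\begin{equation}\label{fe}
\Phi(q^2z)=(1+qz)\,\Phi(z)\;,\qquad
\Phi(e^s)\,\Phi(e^{-s})=C\exp(-is^2/4\hbar)\;.
\end{equation}
Woronowicz's function $F_N$ on $\Gamma_\C$ is given for $r>0$ and $0\leq k<N$ by
(see \cite{W2}, \cite{PS})
$$F_N(q^kr)=\frac{\Phi(qr)^2}{1+r}\prod_{l=1}^{k/2}
\frac{1+q^{2l}r}{1+q^{-2l}r}\quad(k\text{ even})\;,\qquad
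F_N(q^kr)=\Phi(r)^2\prod_{l=0}^{(k-1)/2}
\frac{1+q^{2l+1}r}{1+q^{-2l-1}r}\quad(k\text{ odd})\;.$$
We put $F_\R=\Phi$ and $F_\C(z)=F_N(q^{-1}z)$. The first equation in \eqref{fe}
turns these products into
\begin{equation}\label{product}
F_\C(e^{i\al}r)=\Phi(e^{i\al}r)\,\Phi(e^{-i\al}r)\qquad
(\al\in\hbar\Z,\ |\al|\leq\pi)\;.
\end{equation}
In particular, $F_\C(\bar z)=F_\C(z)$.

We call $(u,v)$ a \emph{real pair} if $u,v$ are positive and $\{v,u\}=(2,0)$, and
a \emph{complex pair} if $\{v,u\}=(1,1)$. In both cases $vu=q^2uv$. We write $F$
for $F_\R$ or $F_\C$, according to the type of the pair.

\begin{theorem}[Woronowicz \cite{W1}, \cite{W2}; see also \cite{PS}]\label{Wor}
If $(u,v)$ is a pair, the closure $u\dotplus v$ of $u+v$ is a variable, and
\begin{align}
u\dotplus v&=F([uv^{-1}])^*\;v\;F([uv^{-1}])
=F([vu^{-1}])\;u\;F([vu^{-1}])^*\;,\label{sum}\\
F(u\dotplus v)&=F(u)\,F(v)\;.\label{exp}
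\end{align}
\end{theorem}

We note two consequences. First, suppose that a variable $w$ has the same bracket
with $u$ and with $v$, and that $w$ is positive if the pair is real. Then $w$
commutes with $[uv^{-1}]$. By \eqref{sum}, $w$ has that same bracket with
$u\dotplus v$, and
\begin{equation}\label{distr}
[w(u\dotplus v)]=[wu]\dotplus[wv]\;.
\end{equation}
(The statement about the bracket does not need the positivity of $w$.) Secondly,
$\dotplus$ is associative. Indeed, let $(u_k,u_l)$ be pairs of one type for
$1\leq k<l\leq 3$ and put $w_k=[u_ku_3^{-1}]$. Then $u_1$ commutes with $w_2$, and
\eqref{sum}--\eqref{distr} give
\begin{align*}
(u_1\dotplus u_2)\dotplus u_3&=F(w_2)^*F(w_1)^*\,u_3\,F(w_1)F(w_2)\\
&=F(w_2)^*(u_1\dotplus u_3)F(w_2)=u_1\dotplus(u_2\dotplus u_3)\;.
\end{align*}

The next identity makes it possible to glue a real root to a complex one.
Products of two dilogarithms like \eqref{product} also occur in the theory of
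generalized cluster algebras \cite{CS}, \cite{Na}.

\begin{proposition}\label{hexagon}
Let $z$ be a variable and $x$ a positive variable with $\{z,x\}=(2,0)$. Then
$$F_\C(z)\;\Phi(x)=\Phi(x)\;F_\C([zx])\;\Phi([|z|^2x])\;F_\C(z)\;.$$
\end{proposition}

\begin{proof}
If $v$ is positive and $\{v,x\}=(2,0)$, then $([vx],v)$ is a real pair. So
Theorem~\ref{Wor} gives the pentagon identity
$\Phi(v)\Phi(x)=\Phi(x)\Phi([vx])\Phi(v)$. Put $v_\pm=e^{\pm s}|z|$ for $s\in\R$.
Applying the pentagon identity three times, we get
\begin{align*}
\Phi(v_+)\Phi(v_-)\Phi(x)
&=\Phi(x)\,\Phi([v_+x])\,\Phi(v_+)\,\Phi([v_-x])\,\Phi(v_-)\\
&=\Phi(x)\,\Phi([v_+x])\,\Phi([v_-x])\,\Phi([|z|^2x])\,\Phi(v_+)\,\Phi(v_-)\;.
\end{align*}
With $G_s(r)=\Phi(e^sr)\Phi(e^{-s}r)$, this reads
\begin{equation}\label{Gs}
G_s(|z|)\;\Phi(x)=\Phi(x)\;G_s([|z|x])\;\Phi([|z|^2x])\;G_s(|z|)\;.
\end{equation}
The function $G_s(r)$ is holomorphic in $s$ for $|\operatorname{Im}s|<\pi+\hbar$.
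It is bounded in $r>0$, locally uniformly in $s$. For $r\leq 1$ this is clear, and
for $r\geq 1$ it follows from
$G_s(r)G_s(r^{-1})=C^2\exp(-i(\log^2r+s^2)/2\hbar)$. So both sides of \eqref{Gs}
are holomorphic operator valued functions, and \eqref{Gs} holds on the whole
strip. The phase of $z$ commutes with $|z|$ and $x$. On its eigenspace for the
eigenvalue $e^{i\al}$, $|\al|\leq\pi$, we take $s=i\al$ and use \eqref{product}.
\end{proof}

\subsubsection*{The quantum groups with 2 generators}

Let $\cB_\R$, resp.\ $\cB_\C$, be the von Neumann algebra of the Weyl system
formed by a real, resp.\ complex, pair $(b,a)$. Both are type I factors.

\begin{theorem}\label{rankone}
The formulas $\de(a)=a\ot a$ and $\de(b)=b\ot 1\dotplus a\ot b$ turn $\cB_\R$ and
$\cB_\C$ into l.c.\ quantum groups. The scaling constant of $\cB_\C$ is different
from $1$.
\end{theorem}

For $\cB_\C$, this is due to S.L.~Woronowicz \cite{W2} and A.~Van Daele \cite{VD}.
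For $\cB_\R$, it is the case $\mathfrak{sl}_2$ of \cite{DSSV} and of \cite{DJM},
Theorem~A; see also \cite{Ip1}.

\begin{lemma}\label{d}
There are real numbers $d_\R$ and $d_\C\neq 0$ such that the right Haar weight of
$\cB_\R$, resp.\ $\cB_\C$, is $\Tr(|b|^{d}\,\cdot\,)$ with $d=d_\R$, resp.\
$d=d_\C$.
\end{lemma}

\begin{proof}
For $t\in\Gamma$, consider the automorphisms $\lambda_t:(a,b)\mapsto(ta,tb)$ and
$\rho_t:(a,b)\mapsto(ta,b)$. They satisfy $\de\lambda_t=(\lambda_t\ot\io)\de$ and
$\de\rho_t=(\io\ot\rho_t)\de$. Hence $\psi\rho_t=\psi$, so that the density of
$\psi$ is a function $f(b)$. Also, $\psi\lambda_t$ is right invariant and thus
proportional to $\psi$. So $f$ is proportional to a positive character of
$\Gamma$. If $d_\C$ were $0$, the right Haar weight would be a trace and the
scaling constant would be $1$.
\end{proof}

\section{Words in real and complex roots and their braid moves}

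Let $\It$ be the Dynkin diagram $A_{2n-1}$, $D_{n+1}$ or $E_6$ of $\lieg_\C$, with
Cartan matrix $(a_{jk})$ and with the involution $j\mapsto\bar j$ which defines
the real form \eqref{list}. Let $I\subset\It$ consist of the fixed nodes, which we
call \emph{real}, and of the remaining nodes on one side of the axis of symmetry,
which we call \emph{complex}. For $i\in I$, we write $\Gamma_i$, $F_i$, $\cB_i$
and $d_i$ for the objects of the corresponding type.

The set $I$ labels the simple roots $\al_i$ of the restricted root system, which
is of type $C_n$, $B_n$ or $F_4$. We have $(\al_i,\al_i)=2$ for real $i$ and
$(\al_i,\al_i)=1$ for complex $i$. Let $W$ be the Weyl group of this system and
$w_0$ its longest element, so that $w_0=-1$. If we replace each complex letter $i$
of a reduced word for $W$ by the two letters $i,\bar i$, we get a reduced word for
the Weyl group of $\It$. This sends longest elements of parabolic subgroups to
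longest elements \cite{St}. We call this procedure \emph{unfolding}.

Orient the edges between the non-fixed nodes of $\It$ in a symmetric way. For such
an edge $j\to k$, put $b_{jk}=-2$ and $b_{kj}=0$. In all other cases put
$b_{jk}=a_{jk}$. For $i,j\in I$, define
$$\kappa_{ij}=(c_{ij},e_{ij})
=\bigl(\tfrac12(b_{ij}+b_{i\bar j}),\ \tfrac12(b_{ij}-b_{i\bar j})\bigr)\;.$$
Explicitly, we have the following values.
\begin{itemize}
\item $\kappa_{ii}=(2,0)$ for real $i$, and $\kappa_{ii}=(1,1)$ for complex $i$.
\item $\kappa_{ij}=(-1,0)$ if $i,j$ are adjacent and at least one of them is real.
\item $\kappa_{ij}=(-1,-1)$ if $i\to j$ is an edge between complex nodes.
\item $\kappa_{ij}=0$ otherwise.
\end{itemize}
Thus $c_{ij}+c_{ji}=2(\al_i,\al_j)$. If $i$ and $j$ are adjacent and of the same
type, then $\kappa_{ij}+\kappa_{ji}=-\kappa_{ii}=-\kappa_{jj}$.

\begin{definition}\label{torus}
For a word $\bi=(i_1,\dots,i_m)$ in $I$, let $M_\bi$ be the von Neumann algebra of
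the Weyl system with generators $K_i$ $(i\in I)$ and $x_1,\dots,x_m$, where $K_i$
has the type of $i$ and $x_k$ has the type of $i_k$, and with brackets
$$\{K_i,K_j\}=0\;,\qquad\{K_i,x_k\}=\kappa_{i\,i_k}\;,\qquad
\{x_l,x_k\}=\kappa_{i_l\,i_k}\quad(k<l)\;.$$
Let $E_i$ be the $\dotplus$-sum of the $x_k$ with $i_k=i$, in increasing order. An
empty sum is $0$. Finally, let $\eta$ be the weight with
$\langle\eta,\al_i^\vee\rangle=d_i$ for all $i$, and put
$$h_\bi=\Bigl[\prod_k|x_k|^{p_k}\Bigr]\;,\qquad
p_k=\langle s_{i_{k+1}}\cdots s_{i_m}\eta,\ \al_{i_k}^\vee\rangle\;.$$
\end{definition}

If $E_i\neq 0$, it is a variable with $\{K_j,E_i\}=\kappa_{ji}$. For two words
$\bi$ and $\bj$, where $\bi$ has length $m$, (W1) gives an embedding
\begin{equation}\label{concat}
M_{\bi\bj}\subset M_\bi\ot M_\bj:\qquad K_i\mapsto K_i\ot K_i\;,\quad
x_k\mapsto x_k\ot 1\quad(k\leq m)\;,\quad x_{m+l}\mapsto K_{j_l}\ot x_l\;.
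\end{equation}
It sends $E_i$ to $E_i\ot 1\dotplus K_i\ot E_i$.

\begin{proposition}\label{braid}
If $\bi'$ is obtained from $\bi$ by a braid move of $W$, there is an isomorphism
$M_{\bi'}\to M_\bi$ which sends $K_i$ to $K_i$, $E_i$ to $E_i$ and $h_{\bi'}$ to
$h_\bi$, and which preserves the trace up to a scalar.
\end{proposition}

\begin{proof}
The move replaces a segment $(i,j,\dots)$ of length $r$ by $(j,i,\dots)$. If
$r=2$, we just exchange two commuting generators. So let $r=3$ or $r=4$, and denote
the generators of the segment by $y_1,\dots,y_r$.

We call \emph{neutral} the monomials in the ratios $[y_ky_{k+2}^{-1}]$. They
commute with all $K$'s and with all generators outside the segment. We will give a
monomial $y_{r+1}$, which is the product of $y_{r-1}$ and a neutral monomial, and a
unitary $U$, which is a product of functions of neutral monomials, with the
following properties.
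\begin{itemize}
\item[(a)] The variables $y_2,\dots,y_{r+1}$ have the brackets prescribed for the
new segment, and replacing $y_1$ by $y_{r+1}$ is an invertible change of
generators.
\item[(b)] $\Ad U$ sends the sums of the variables with letter $i$, resp.\ $j$,
among $y_1,\dots,y_r$ to the corresponding sums among $y_2,\dots,y_{r+1}$.
\item[(c)] The part of $h_\bi$ which belongs to the segment commutes with $U$ and
equals the corresponding part of $h_{\bi'}$, evaluated on $y_2,\dots,y_{r+1}$.
\end{itemize}
By (a) and (W1), there is an isomorphism $\theta:M_{\bi'}\to M_\bi$ which sends the
new segment to $y_2,\dots,y_{r+1}$ and fixes the other generators. By (b), (c) and
the associativity of $\dotplus$, the map $\Ad U^*\circ\theta$ has the required
properties.

Let $\eta'$ be the image of $\eta$ under the product of the reflections to the
right of the segment. Put $p=\langle\eta',\al_i^\vee\rangle$ and
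$p'=\langle\eta',\al_j^\vee\rangle$.

\medskip
\emph{Case 1: $r=3$.} Here $i$ and $j$ have the same type. Put
$$w=[y_1y_3^{-1}]\;,\qquad y_4=[y_2w]\;,\qquad U=F_i(w)\;.$$
The brackets of $y_1,y_2,y_3$ with $w$ are $\kappa_{ii},-\kappa_{ii},\kappa_{ii}$.
Hence $\{y_4,y_2\}=\kappa_{jj}$ and
$\{y_4,y_3\}=-\kappa_{ij}-\kappa_{ii}=\kappa_{ji}$, which gives (a). The two
formulas \eqref{sum} give $U(y_1\dotplus y_3)U^*=y_3$ and
$Uy_2U^*=y_2\dotplus y_4$, which is (b). The exponents $p_k$ are $(p',p+p',p)$ for
$(y_1,y_2,y_3)$, and $(p,p+p',p')$ for $(y_2,y_3,y_4)$. Both give the same
monomial, and it commutes with $w$.

\medskip
\emph{Case 2: $r=4$.} Since we can pass to the inverse isomorphism, we may assume
that $i$ is complex and $j$ is real. Put $z=[y_1y_3^{-1}]$ and $x=[y_2y_4^{-1}]$.
We have the following brackets.
$$\begin{array}{c|cccc}
 & y_1 & y_2 & y_3 & y_4\\ \hline
\{\,\cdot\,,z\} & (1,1) & (-2,0) & (1,1) & 0\\
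\{\,\cdot\,,x\} & 0 & (2,0) & (-2,0) & (2,0)
\end{array}$$
In particular, $\{z,x\}=(2,0)$. Using Proposition~\ref{hexagon}, we define
$$y_5=[y_3z^*x]\;,\qquad
U=\Phi(x)^*\,F_\C(z)\,\Phi(x)=F_\C([zx])\;\Phi([|z|^2x])\;F_\C(z)\;.$$
The table gives $\{y_5,y_3\}=(1,1)$ and $\{y_5,y_2\}=\{y_5,y_4\}=(-1,0)$. The
exponents of $|y_1|$ and $\ph(y_1)$ in $y_5$ are $1$ and $-1$. This proves (a).

We have $y_2\dotplus y_4=\Phi(x)^*y_4\Phi(x)$, and $y_4$ commutes with $z$. So the
first expression for $U$ shows that $U$ commutes with $y_2\dotplus y_4$. Next,
$y_1\dotplus y_3=F_\C(z)^*y_3F_\C(z)$, and $y_3$ commutes with $[|z|^2x]$. Moreover
$F_\C([zx])=F_\C([z^*x])$ by \eqref{product}, and $[z^*x]=[y_5y_3^{-1}]$. So the
second expression for $U$ and \eqref{sum} give
$$U(y_1\dotplus y_3)U^*=F_\C([y_5y_3^{-1}])\;y_3\;F_\C([y_5y_3^{-1}])^*
=y_3\dotplus y_5\;.$$
This proves (b). Finally, the exponents $p_k$ are $(p,p+p',p+2p',p')$ for
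$(y_1,\dots,y_4)$, and $(p',p+2p',p+p',p)$ for $(y_2,\dots,y_5)$. As
$|y_5|=[|y_1|y_2y_4^{-1}]$, both give the same monomial. By the table, it commutes
with $z$ and $x$.
\end{proof}

\section{The simple root operators generate}

The aim of this section is the following result.

\begin{theorem}\label{generate}
If $\bi$ is a reduced word for $w_0$, the operators $K_i$ and $E_i$ $(i\in I)$
generate $M_\bi$.
\end{theorem}

When we unfold a word, we replace a complex generator $x_k$ by the two commuting
variables $x_k$ and $x_k^*$, with letters $i_k$ and $\bar i_k$. We also put
$E_{\bar i}=E_i^*$ and $K_{\bar i}=K_i^*$. This gives a word $(j_1,j_2,\dots)$ in
$\It$ and variables $y_1,y_2,\dots$ such that, on $\cD$,
\begin{equation}\label{unfold}
y_ly_k=q^{b_{j_lj_k}}\,y_ky_l\quad(k<l)\;,\qquad E_j=\sum_{j_k=j}y_k\quad
(j\in\It)\;.
\end{equation}
Here we used that $u+v\subset u\dotplus v$ and $u^*+v^*\subset(u\dotplus v)^*$.

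Denote by $\alt_j$ the simple roots of $\It$, with $(\alt_j,\alt_k)=a_{jk}$. The
elements $c_\mu$ in the next proof are the images of matrix coefficients under
Feigin's homomorphism, cf.\ \cite{Ber}. We give a direct argument, since $q$ is a
root of unity.

\begin{lemma}\label{minuscule}
Let $J\subset\It$ and let $\omega$ be a minuscule fundamental weight of $J$. Let
$(j_1,\dots,j_m)$ be a reduced word in $J$ with
$(s_{j_2}\cdots s_{j_m}\omega,\alt_{j_1})=1$, and let $y_1,\dots,y_m$ be as in
\eqref{unfold}. Then the unital algebra of operators on $\cD$ generated by the
sums $Y_j=\sum_{j_k=j}y_k$ $(j\in J)$ contains two monomials of the form $u$ and
$[y_1u]$.
\end{lemma}

\begin{proof}
The classical minuscule representation with highest weight $\omega$ has an
orthonormal basis $(v_\mu)$, indexed by the Weyl orbit of $\omega$, on which the
Chevalley generators act as follows. We have $(\mu,\alt_j)\in\{0,\pm1\}$, and
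$f_jv_\mu=v_{\mu-\alt_j}$ if $(\mu,\alt_j)=1$, while $f_jv_\mu=0$ otherwise. The
generator $e_j$ is the adjoint of $f_j$. For
$S=\{k_1<\dots<k_r\}\subset\{1,\dots,m\}$, write
$f_S=f_{j_{k_1}}\cdots f_{j_{k_r}}$ and $y^S=[y_{k_1}\cdots y_{k_r}]$. Define
$$c_\mu=\sum_S\langle f_Sv_\omega,v_\mu\rangle\;y^S\;.$$

\emph{Step 1: every $c_\mu$ is a polynomial in the $Y_j$.} We have $c_\omega=1$.
So it suffices to obtain $c_{\mu-\alt_j}$ from $c_\mu$ when $(\mu,\alt_j)=1$. Take
$S$ with $f_Sv_\omega=v_\mu$ and $k$ with $j_k=j$. By (W2),
$$y_k\,y^S=q^{\varepsilon/2}[y_ky^S]\;,\qquad
y^S\,y_k=q^{-\varepsilon/2}[y_ky^S]\;,\qquad
\varepsilon=\sum_{l\in S,\,l<k}b_{j\,j_l}-\sum_{l\in S,\,l>k}b_{j_l\,j}\;.$$
Write $b_{jk}=a_{jk}+\tau(\alt_j,\alt_k)$, with $\tau$ an antisymmetric bilinear
form, and put $\mu'=\omega-\sum_{l\in S,\,l>k}\alt_{j_l}$. This is the weight which
is reached when the factors to the right of position $k$ have acted. Then
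$$\varepsilon=\varepsilon_0+2n\;,\qquad
\varepsilon_0=\tau(\alt_j,\omega-\mu)-(\alt_j,\omega+\mu)\;,$$
where $n=(\mu',\alt_j)$ if $k\notin S$, and $n=(\mu',\alt_j)-1=0$ if $k\in S$. As
$n\in\{0,\pm1\}$, we have $q^n-q^{-n}=n(q-q^{-1})$, and so
$$q^{-\varepsilon_0/2}\,Y_jc_\mu-q^{\varepsilon_0/2}\,c_\mu Y_j
=(q-q^{-1})\sum_{S:\,f_Sv_\omega=v_\mu}\ \sum_{k\notin S,\;j_k=j}
(\mu',\alt_j)\;y^{S\cup\{k\}}\;.$$
The coefficient of a given $y^{S'}$ in the double sum is obtained from
$\langle f_{S'}v_\omega,v_\mu\rangle$ by replacing one factor $f_j$ by $[e_j,f_j]$
in all possible ways. Because $e_jv_\omega=0$, it equals
$\langle e_jf_{S'}v_\omega,v_\mu\rangle=\langle f_{S'}v_\omega,v_{\mu-\alt_j}\rangle$.
So the right hand side is $(q-q^{-1})c_{\mu-\alt_j}$, and $q^2\neq 1$.

\emph{Step 2: the two monomials.} Put $w'=s_{j_2}\cdots s_{j_m}$ and
$w=s_{j_1}w'$, and let $c'_\mu$ be the elements defined by the word
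$(j_2,\dots,j_m)$. Then $c_\mu=c'_\mu+[y_1c'_{\mu+\alt_{j_1}}]$ if
$(\mu,\alt_{j_1})=-1$, and $c_\mu=c'_\mu$ otherwise. If $c'_\mu\neq 0$, then
$\mu=w''\omega$ with $w''\leq w'$ in the Bruhat order, so that $\mu\geq w'\omega$ in
the dominance order.

For any reduced word we have $(w'\omega,\alt_{j_1})\in\{0,1\}$, and thus
$c_{w'\omega}=c'_{w'\omega}$. If this scalar product is $0$, then
$w\omega=w'\omega$. If it is $1$, then $w\omega<w'\omega$, so that
$c'_{w\omega}=0$ and $c_{w\omega}=[y_1c'_{w'\omega}]$. By induction on the length,
$c_{w\omega}$ is a single monomial for every reduced word. Under the hypothesis of
the lemma, we take $u=c_{w'\omega}=c'_{w'\omega}$, and then
$[y_1u]=c_{w\omega}$.
\end{proof}

\begin{lemma}\label{affiliated}
Let $A$ be a von Neumann subalgebra of $M_\bi$. Consider closed operators
affiliated with $A$ which, together with their adjoints, leave $\cD$ invariant. If
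a monomial $u$ agrees on $\cD$ with a polynomial $P$ in these operators, then $u$
is affiliated with $A$.
\end{lemma}

\begin{proof}
The formal adjoint $P^*$ agrees with $u^*$ on $\cD$. Take a unitary $V\in A'$ and
$\xi,\xi'\in\cD$. Then $V\xi$ belongs to the domain of every term of $P$, and
$PV\xi=VP\xi$. Hence
$$\langle Vu\xi,\xi'\rangle=\langle V\xi,P^*\xi'\rangle
=\langle V\xi,u^*\xi'\rangle\;.$$
Since $\cD$ is a core for $u^*$ and for $u$, we get $Vu\subset uV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generate}]
Any two reduced words for $w_0$ are related by braid moves. By
Proposition~\ref{braid}, it is enough to treat one of them.

There is a chain $\It=J_0\supset J_1\supset\dots\supset\emptyset$ of symmetric
subdiagrams such that all nodes of $J_s\setminus J_{s+1}$ are minuscule nodes of
$J_s$. For $A_{2n-1}$, every node is minuscule. For $D_{n+1}$, we remove the fixed
nodes one by one, starting at the free end, and then the two remaining nodes. For
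$E_6$, we first remove the ends of the two long arms and we are left with $D_4$.
We choose $\bi$ such that, for every $s$, some final segment of $\bi$ unfolds to a
reduced word for the longest element of $J_s$.

Let $A$ be generated by the $K_i$ and $E_i$. Suppose that $x_1,\dots,x_{k-1}$ are
affiliated with $A$. Unfold the word $(i_k,i_{k+1},\dots)$ to $(j_1,j_2,\dots,j_m)$,
with $y_1=x_k$. Let $s$ be maximal such that this word is a final segment of the
chosen word for $J_s$. Then it is strictly longer than the chosen word for
$J_{s+1}$. Consequently, $s_{j_m}\cdots s_{j_2}\alt_{j_1}$ is a positive root of
$J_s$ which is not a root of $J_{s+1}$. So it contains some minuscule node of $J_s$
with coefficient $1$, and the fundamental weight $\omega$ of this node satisfies
the hypothesis of Lemma~\ref{minuscule}.

On $\cD$, each $Y_j$ equals $E_j$ minus some of the operators $x_l,x_l^*$ with
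$l<k$. By Lemmas~\ref{minuscule} and \ref{affiliated}, two monomials $u$ and
$[x_ku]$ are affiliated with $A$. Then $A$ contains their phases and the imaginary
powers of their absolute values. Hence it contains $\ph(x_k)$ and $|x_k|^{it}$. By
induction, $A=M_\bi$.
\end{proof}

\section{Comultiplication and Haar weights on the Borel part}

By Proposition~\ref{braid} and Theorem~\ref{generate}, the algebras $M_\bi$ for the
reduced words $\bi$ of $w_0$ are identified in a unique way which preserves $K_i$
and $E_i$. We denote the resulting von Neumann algebra by $M$. The operator
$h=h_\bi$ does not depend on $\bi$, and up to a scalar neither does the n.s.f.\
weight
$$\psi=\Tr(h\,\cdot\,)\;.$$
Let $T=\prod_{i\in I}\Gamma_i$. For $t\in T$, we define automorphisms of every
$M_\bi$ by
$$\lambda_t(K_i)=\rho_t(K_i)=t_iK_i\;,\qquad\lambda_t(x_k)=t_{i_k}x_k\;,\qquad
\rho_t(x_k)=x_k\;.$$
Then $\lambda_t(E_i)=t_iE_i$ and $\rho_t(E_i)=E_i$.

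Consider the algebra $M_i$ of the word $(i)$, with generators $K_j$ and $x$. For
$j\neq i$, replace $K_j$ by the variable with absolute value
$|K_j|\,|K_i|^{-c_{ji}/c_{ii}}$ and phase $\ph(K_j)\ph(K_i)^{-e_{ji}}$. This
variable commutes with $x$. Hence
$M_i=\cB_i\ot L^\infty(\prod_{j\neq i}\Gamma_j)$ is a l.c.\ quantum group with
$$\de(K_j)=K_j\ot K_j\;,\qquad\de(x)=x\ot 1\dotplus K_i\ot x\;.$$
By Lemma~\ref{d}, its right Haar weight is $\psi_i=\Tr(|x|^{d_i}\,\cdot\,)$.

\begin{lemma}\label{oneletter}
For every $i\in I$, there is a normal unital $*$-homomorphism
$\de_i:M\to M\ot M_i$ with
$$\de_i(K_j)=K_j\ot K_j\;,\qquad\de_i(E_j)=E_j\ot 1\quad(j\neq i)\;,\qquad
\de_i(E_i)=E_i\ot 1\dotplus K_i\ot x\;.$$
It satisfies $\psi((\io\ot\omega)\de_i(y))=\psi(y)$ for all $y\in M^+$ and all
normal states $\omega$ on $M_i$.
\end{lemma}

\begin{proof}
Take a reduced word for $w_0$ of the form $\bi=(\bi',i)$, and view $M$ inside
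$M_{\bi'}\ot M_i$ by \eqref{concat}. Let $\de_i$ be the restriction of
$\io\ot\de$. The formulas follow from the associativity of $\dotplus$. By
Theorem~\ref{generate}, they imply that $\de_i(M)\subset M\ot M_i$.

By (W1), $M$ is the fixed point algebra of the action
$\gamma_t=\rho_t\ot\lambda_{t^{-1}}$ of $T$. Moreover, for a suitable
normalization, $\cT(Y)=\int_T\gamma_t(Y)\,dt$ satisfies
$\Tr\circ\cT=\Tr\ot\Tr$. The last exponent in $h_\bi$ is
$\langle\eta,\al_i^\vee\rangle=d_i$. So \eqref{concat} sends $h$ to
$h'\ot|x|^{d_i}$, with $h'$ a positive monomial of $M_{\bi'}$. As $h$ is affiliated
with $M$, it follows that
$$\psi\circ\cT=\psi'\ot\psi_i\;,\qquad\text{where}\quad\psi'=\Tr(h'\,\cdot\,)\;.$$
The map $P=\io\ot(\io\ot\omega)\de$ preserves the weight $\psi'\ot\psi_i$, by the
right invariance of $\psi_i$. It commutes with $\gamma_t$, because
$\de\lambda_t=(\lambda_t\ot\io)\de$ on $M_i$.

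Let $y\in M^+$. Choose a bounded function $f\geq 0$ on $T$ with integral $1$, and
put $Y=y^{1/2}(f(K)\ot 1)y^{1/2}$. Then $\cT(Y)=y$ and
$$\psi(P(y))=\psi(\cT(P(Y)))=(\psi'\ot\psi_i)(P(Y))=(\psi'\ot\psi_i)(Y)=\psi(y)\;.
\qedhere$$
\end{proof}

\begin{theorem}\label{borel}
There is a unique normal unital $*$-homomorphism $\de:M\to M\ot M$ with
\begin{equation}\label{coproduct}
\de(K_i)=K_i\ot K_i\;,\qquad\de(E_i)=E_i\ot 1\dotplus K_i\ot E_i\qquad(i\in I)\;.
\end{equation}
The pair $(M,\de)$ is a l.c.\ quantum group, and $\psi$ is its right Haar weight.
\end{theorem}

\begin{proof}
\emph{Comultiplication.} Fix a reduced word $\bi=(i_1,\dots,i_m)$ for $w_0$.
Iterating \eqref{concat}, we view $M$ inside $M_{i_1}\ot\dots\ot M_{i_m}$. Define
$$\de=(\de_{i_1}\ot\io^{\ot(m-1)})\cdots(\de_{i_{m-1}}\ot\io)\,\de_{i_m}\;:\;
M\to M\ot M_{i_1}\ot\dots\ot M_{i_m}\;.$$
Lemma~\ref{oneletter} and the associativity of $\dotplus$ give \eqref{coproduct}. By
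Theorem~\ref{generate}, we get $\de(M)\subset M\ot M$, as well as uniqueness. For the
same reason, coassociativity can be checked on $K_i$ and $E_i$, where it is again the
associativity of $\dotplus$.

\emph{Right invariance.} Represent each $M_{i_k}$ faithfully on a Hilbert space
$H_k$, and let $y\geq 0$ with $\psi(y)<\infty$. The map
$$\xi\mapsto\psi\bigl((\io\ot\omega_\xi)\de(y)\bigr)$$
is a lower semi-continuous quadratic form on $H_1\ot\dots\ot H_m$, a priori with
values in $[0,\infty]$. If $\xi$ is an elementary tensor, $m$ applications of
Lemma~\ref{oneletter} show that its value is $\psi(y)\|\xi\|^2$. By polarization in
each factor, the same holds on the algebraic tensor product. Being lower
semi-continuous, the form is then bounded, and so it equals $\psi(y)\|\xi\|^2$
everywhere. Every normal state on $M$ is a sum of functionals $\omega_\xi$. Hence
$\psi$ is right invariant.

\emph{Left invariance.} Let $\bi^\circ$ be the reversed word, which is again a
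reduced word for $w_0$. The substitution
$$K_i\mapsto K_i^{-1}\;,\qquad x_k\mapsto[K_{i_k}^{-1}x_{m+1-k}]$$
from $M_\bi$ to $M_{\bi^\circ}$ is an invertible change of generators. It reverses
the signs of all brackets, because $[K_{i_k}^{-1}x_{m+1-k}]$ commutes with the
generators $x_l$ of $M_{\bi^\circ}$ for $l<m+1-k$. So it defines a
$*$-anti-automorphism $R$ of $M$. For a pair $(u,v)$, the two formulas \eqref{sum}
show that $R(u\dotplus v)=R(v)\dotplus R(u)$. Together with \eqref{distr}, this gives
$R(E_i)=[K_i^{-1}E_i]$. Using \eqref{distr} once more,
$$\de(R(E_i))=R(E_i)\ot K_i^{-1}\dotplus 1\ot R(E_i)=\sigma(R\ot R)\de(E_i)\;.$$
Thus $\de R=\sigma(R\ot R)\de$ on the generators, and hence on $M$. It follows that
$\varphi=\psi R$ is a left invariant n.s.f.\ weight.
\end{proof}

\begin{corollary}\label{modular}
Write $2\eta=\sum_im_i\al_i$. The modular element and the scaling constant of
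$(M,\de)$ are
$$\delta=\prod_{i\in I}|K_i|^{m_i}\;,\qquad
\nu=\exp\bigl(4\hbar\,(\eta,\eta)\bigr)>1\;.$$
\end{corollary}

\begin{proof}
Because $w_0=-1$, the exponent of $|x_{m+1-k}|$ in $h_{\bi^\circ}$ is $p_k$. Also,
$\sum_kp_k\al_{i_k}=\eta-w_0\eta=2\eta$. So, with $\delta$ as in the statement, we
get $R(h)=[h\delta^{-1}]$. The anti-automorphism $R$ is involutive and preserves the
trace. Hence $\varphi=\Tr(R(h)\,\cdot\,)$, and
$[D\psi:D\varphi]_t=h^{it}R(h)^{-it}$ is $\delta^{it}$ times a scalar of the form
$\exp(ict^2)$. Finally,
$$\{\delta,R(h)\}=\Bigl(\sum_{i,j}m_ic_{ij}m_j,\,0\Bigr)=(4(\eta,\eta),\,0)\;,$$
which gives $\sigma^\varphi_t(\delta)=\exp(4\hbar(\eta,\eta)t)\,\delta$. We have
$\eta\neq 0$, since $d_\C\neq 0$.
\end{proof}

In particular, $(M,\de)$ is not a Kac algebra. It is not a cocycle bicrossed product
of l.c.\ groups either, since these have scaling constant $1$ (see \cite{VV},
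Section~2).

\begin{example}
For $\mathfrak{su}(2,2)$, let $1$ be the complex node and $2$ the real node, and take
$\bi=(1,2,1,2)$. Then $M$ is generated by three complex variables $K_1,x_1,x_3$ and
three positive variables $K_2,x_2,x_4$. We have $E_1=x_1\dotplus x_3$ and
$E_2=x_2\dotplus x_4$, and the right Haar weight has the density
$$h=\bigl[\,|x_1|^{d_\C}\;x_2^{d_\C+d_\R}\;|x_3|^{d_\C+2d_\R}\;x_4^{d_\R}\bigr]\;.$$
\end{example}

\section{The double and the semisimple quantum group}

Reversing the chosen orientation replaces $\kappa_{ij}$ by
$\kappa^\vee_{ij}=\kappa_{ji}$. We denote the corresponding l.c.\ quantum group by
$(M^\vee,\de^\vee)$, and we mark its generators with the same sign. It plays the role
of the opposite Borel part. We use one reduced word $\bi=(i_1,\dots,i_m)$ of $w_0$
for both algebras.

The matrix $c=(c_{ij})$ is invertible, because its symmetric part is positive
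definite. The matrix $e=(e_{ij})$, restricted to the complex nodes, is invertible
over $\Z$, because it is unitriangular for a suitable ordering. Write
$\ph(K_i)=q^{n_i}$ and $\ph(K_i^\vee)=q^{n_i^\vee}$, and put
$$X_0=\exp\Bigl(-\frac i\hbar\sum_{k,l}(c^{-1})_{lk}\,\log|K_k|\ot\log|K_l^\vee|\Bigr)
\;q^{\;\sum_{k,l}(e^{-1})_{lk}\,n_k\ot n_l^\vee}\;.$$
This is a bicharacter of $T\times T$, evaluated at $(K,K^\vee)$. The brackets of
Definition~\ref{torus} give
\begin{equation}\label{X0}
X_0(x_k\ot 1)X_0^*=x_k\ot K^\vee_{i_k}\;,\qquad
X_0(1\ot x_k^\vee)X_0^*=K_{i_k}\ot x_k^\vee\;.
\end{equation}
All products below are taken in increasing order. The unitary $X$ in the next
proposition is an operator version of the group-like elements of \cite{Ber}.

\begin{proposition}\label{bichar}
We have
$$X:=\Bigl(\prod_{l=1}^mF_{i_l}(E_{i_l}\ot x_l^\vee)\Bigr)X_0
=\Bigl(\prod_{k=1}^mF_{i_k}(x_k\ot E^\vee_{i_k})\Bigr)X_0\;,$$
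and this unitary satisfies $(\de\ot\io)(X)=X_{13}X_{23}$ and
$(\io\ot\de^\vee)(X)=X_{12}X_{13}$.
\end{proposition}

\begin{proof}
By \eqref{exp}, both products expand into the factors $F_{i_k}(x_k\ot x_l^\vee)$ with
$i_k=i_l$. Two such factors, indexed by $(k,l)$ and $(k',l')$ with $k<k'$, occur in a
different order in the two expansions only when $l>l'$. Then they commute: if
$i=i_k$ and $i'=i_{k'}$, then
$$\{x_{k'}\ot x^\vee_{l'},\;x_k\ot x_l^\vee\}=\kappa_{i'i}-\kappa^\vee_{ii'}=0\;.$$
This proves the equality of the two expressions.

Put $A_l=F_{i_l}(E_{i_l}\ot 1\ot x_l^\vee)$ and
$B_l=F_{i_l}(K_{i_l}\ot E_{i_l}\ot x_l^\vee)$. By \eqref{exp} and \eqref{X0},
$$(\de\ot\io)(X)=\Bigl(\prod_lA_lB_l\Bigr)X_{0,13}X_{0,23}\;,\qquad
X_{13}X_{23}=\Bigl(\prod_lA_l\Bigr)\Bigl(\prod_lB_l\Bigr)X_{0,13}X_{0,23}\;.$$
For $l<l'$, the arguments of $B_l$ and $A_{l'}$ have the bracket
$\kappa_{i_li_{l'}}-\kappa^\vee_{i_{l'}i_l}=0$. So the two right hand sides agree. The
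formula for $\de^\vee$ follows in the same way from the second expression for $X$.
\end{proof}

By Theorem~\ref{BV}, the algebra $M_D=M\ot M^\vee$ is a l.c.\ quantum group for
$$\de_D(y\ot z)=X_{32}^*\;\deop(y)_{13}\;\de^\vee(z)_{24}\;X_{32}\;.$$
It contains the Cartan part twice. We remove one copy by passing to a quotient, in
the spirit of \cite{VV}, Section~2.

\begin{theorem}\label{semisimple}
Let $M_G\subset M_D$ be the von Neumann algebra generated by
\begin{equation}\label{coordinates}
[K_{i_k}^{-1}x_k]\ot 1\;,\qquad K_i\ot K_i^\vee\;,\qquad
1\ot[(K^\vee_{i_k})^{-1}x_k^\vee]\qquad(1\leq k\leq m,\ i\in I)\;.
\end{equation}
Then $\de_D$ restricts to a comultiplication $\de_G$ on $M_G$, and $(M_G,\de_G)$ is a
l.c.\ quantum group.
\end{theorem}

\begin{proof}
By (W1), $M_G$ is the fixed point algebra of the action
$\zeta_t=\lambda_t\ot\lambda_{t^{-1}}$ of $T$. We claim that this action is by central
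translations:
\begin{equation}\label{central}
(\zeta_t\ot\io)\de_D=\de_D\,\zeta_t=(\io\ot\zeta_t)\de_D\;.
\end{equation}
On $M$ and on $M^\vee$, we check on the generators that
\begin{equation}\label{translations}
(\lambda_t\ot\io)\de=\de\lambda_t\;,\qquad(\rho_{t^{-1}}\ot\lambda_t)\de=\de\;.
\end{equation}
Let $u_t=X_0(K,t)\in M$ and $u_t^\vee=X_0(t,K^\vee)\in M^\vee$. By \eqref{X0}, both
unitaries implement $\lambda_t\rho_{t^{-1}}$ on their respective algebras. The
definition of $X$ then gives
$$(\io\ot\lambda_t)(X)=(u_t\ot 1)X\;,\qquad(\lambda_t\ot\io)(X)=(1\ot u_t^\vee)X\;.$$
Using these formulas and \eqref{translations}, we find
\begin{align*}
(\zeta_t\ot\io)\de_D(y\ot z)
&=X_{32}^*\;\bigl((\lambda_t\ot\lambda_t\rho_{t^{-1}})\deop(y)\bigr)_{13}\;
\de^\vee(\lambda_{t^{-1}}(z))_{24}\;X_{32}\;,\\
(\io\ot\zeta_t)\de_D(y\ot z)
&=X_{32}^*\;\deop(\lambda_t(y))_{13}\;
\bigl((\lambda_{t^{-1}}\rho_t\ot\lambda_{t^{-1}})\de^\vee(z)\bigr)_{24}\;X_{32}\;.
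\end{align*}
Again by \eqref{translations}, both right hand sides equal
$\de_D(\lambda_t(y)\ot\lambda_{t^{-1}}(z))$. This proves \eqref{central}, and it follows
that $\de_D(M_G)\subset M_G\ot M_G$.

Let $\varphi$, $S$, $R$ and $\tau$ now refer to $(M_D,\de_D)$. The first equality in
\eqref{central} gives $\varphi\zeta_t=\varphi$. For $y,z\in\mathcal N_\varphi$, the
equations \eqref{antipode} and \eqref{central} then yield
\begin{align*}
S\zeta_t\bigl((\io\ot\varphi)(\de_D(y^*)(1\ot z))\bigr)
&=(\io\ot\varphi)\bigl((1\ot\zeta_t(y^*))\de_D(z)\bigr)\\
&=(\io\ot\varphi)\bigl((1\ot y^*)\de_D(\zeta_{t^{-1}}(z))\bigr)\\
&=\zeta_{t^{-1}}S\bigl((\io\ot\varphi)(\de_D(y^*)(1\ot z))\bigr)\;.
\end{align*}
So $S\zeta_t=\zeta_{t^{-1}}S$. Hence $\zeta_t$ commutes with $S^2=\tau_{-i}$, and
therefore with the scaling group, while $R\zeta_t=\zeta_{t^{-1}}R$. Thus $M_G$ is
invariant under $R$ and $\tau$, and we conclude by the second part of
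Theorem~\ref{BV}.
\end{proof}

If we count complex variables twice, the unfolded word has one letter for each positive
root of $\lieg_\C$. So the number of coordinates \eqref{coordinates} is $\dim\lieg$.
This proves the second part of the Main Theorem.

\section{Infinitesimal objects}

\subsubsection*{Hopf $^*$-algebras}

Consider the algebra with generators $K_j^{\pm1}$ and $E_j$ $(j\in\It)$, subject to
\begin{gather}
K_jK_k=K_kK_j\;,\qquad K_jE_k=q^{b_{jk}}E_kK_j\;,\qquad
E_jE_k=E_kE_j\quad\text{if }a_{jk}=0\;,\label{rel1}\\
E_j^2E_k-q^{b_{jk}+1}(q+q^{-1})\,E_jE_kE_j+q^{2b_{jk}+2}\,E_kE_j^2=0
\quad\text{if }a_{jk}=-1\;.\label{rel2}
\end{gather}
It is a Hopf $^*$-algebra for
$$\de(K_j)=K_j\ot K_j\;,\qquad\de(E_j)=E_j\ot 1+K_j\ot E_j\;,\qquad
K_j^*=K_{\bar j}\;,\qquad E_j^*=E_{\bar j}\;.$$
For $\mathfrak{su}(2,2)$ and $\mathfrak{so}(n+2,n)$ we have $b_{jk}=a_{jk}$, and this is
the Borel part of the Drinfeld--Jimbo algebra with its quasi-split involution. In the
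other cases, it is the multiparameter form of that algebra given by the antisymmetric
part of $(b_{jk})$.

\begin{proposition}
The operators $K_j,E_j$ $(j\in\It)$ affiliated with $M$ satisfy \eqref{rel1} and
\eqref{rel2} on $\cD$.
\end{proposition}

\begin{proof}
The relations which involve $K_j$ follow from the brackets. By \eqref{unfold}, the
others are polynomial identities in the $y_k$, and we prove them for all unfolded words.
They hold for a word with one letter, where only one $E_j$ is non-zero. As is well
known, the corresponding Serre elements $Z$ satisfy $\de(Z)=Z\ot 1+K_Z\ot Z$, with $K_Z$
a product of $K_j$'s, as soon as the relations involving the $K_j$ hold. Concatenation
of words is given by this comultiplication. So $Z=0$, by induction on the length.
\end{proof}

Together with Theorem~\ref{borel}, this completes the proof of the Main Theorem.

\subsubsection*{Lie bialgebras and semigroups}

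We end with the classical meaning of our formulas. This discussion is formal, like the
linearization procedure in \cite{VV}, Section~7, and none of the results above depends on
it.

When $N\to\infty$, the generators become commuting functions, $\Gamma_\C$ fills
$\C\setminus\{0\}$, and $\dotplus$ becomes addition. Let $G$ be the adjoint group of
$\lieg$. Its simple restricted root subgroups $g_i(\cdot)$ are isomorphic to $\R$ for
real $i$ and to $\C$ for complex $i$. Our generators are then the coordinates of the
element
$$g_{i_1}(x_1)\cdots g_{i_m}(x_m)\;t\;,\qquad K_i=\al_i(t)\;,$$
of the Borel subgroup, and \eqref{concat} is the group law. The real coordinates are
positive and the complex ones are unrestricted. These elements generate the Borel part of
the semigroup of \cite{GW}, with $\Theta$ the set of real nodes.

The first order term of \eqref{unfold} is the Poisson structure of a standard Lie
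bialgebra structure on $\lieb$. The double of this Lie bialgebra is the direct sum of
$\lieg$ and a central copy of its Cartan subalgebra, and $X$ exponentiates the canonical
pairing between the two halves of the double. The central copy is the one which is
divided out in Theorem~\ref{semisimple}. What remains are the coordinates
\eqref{coordinates} of a Gauss decomposition in the $\Theta$-positive semigroup of $G$.

So the phenomenon found in \cite{DSSV} is not tied to split groups. For every quasi-split
group in \eqref{list}, the $\Theta$-positive semigroup, which has no inverses, deforms to
an object with Haar weights and an antipode.

\end{document}
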